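\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}

\title[Vanishing of sums over primes]{On the vanishing of Thakur's sums over the primes of $\FF_q[\theta]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thakur discovered experimentally that, in characteristic $2$, the sum of $1/(1+P^k)$ over the
primes $P$ of $\FF_q[\theta]$ is zero for certain exponents $k$. Speyer extended these sums to
every characteristic and proved the first cases of their vanishing. We determine all the exponents
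for which they vanish, over every finite field. The answer can be read on the primes of degree one.
The main step is a product formula for finite sums of Teichm\"uller representatives over a
projective space, which also gives vanishing sums over primes in several variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^n$ be a power of a prime number $p$, let $A=\FF_q[\theta]$, and let $v$ be the valuation of
$\FF_q((1/\theta))$ with $v(\theta)=-1$. By a {\em prime} we mean a monic irreducible element of $A$.
The polynomial $(1-U^p-(1-U)^p)/p$ has integer coefficients, so that reduction modulo $p$ defines
$$G_p(U)=\frac{1-U^p-(1-U)^p}{p\,(1-U)^p}=U+\cdots\in\FF_p[[U]].$$
For an integer $k\geq1$, we are concerned with the {\em sum over primes of exponent $k$}
$$\Sigma(k)=\sum_{P}G_p(P^{-k})\in\FF_q[[1/\theta]].$$
Note that $\Sigma(pk)=\Sigma(k)^p$. If $p=2$, then $G_2(U)=U/(1+U)$ and
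$$\Sigma(k)=\sum_P\frac{1}{1+P^k}.$$

These sums were introduced, for $p=2$, by Thakur \cite{THA}. On the basis of numerical experiments,
he conjectured that $\Sigma(1)=0$ for $q=2$ and that $\Sigma(k)$ is a rational function when
$q-1$ divides $k$. He also proposed conjectures on the exponents for which the sum is zero.
Speyer \cite{SPE} found the function $G_p$ and proved the rationality in every characteristic.
Among other explicit evaluations, he obtained $\Sigma((q-1)s)=0$ for $1\leq s\leq q/p$. As far as
we know, the set of all $k$ with $\Sigma(k)=0$ has not been determined for general $q$.

We determine this set here. We need the power sum of degree one and its valuation,
$$S(k)=\sum_{c\in\FF_q}\frac{1}{(\theta+c)^k},\qquad \sigma(k)=v(S(k)).$$
The rational function $S(k)$ has poles, hence $\sigma(k)$ is finite.

\begin{Theorem}\label{main}
For an integer $k\geq1$, the following conditions are equivalent.
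\begin{enumerate}
\item $\Sigma(k)=0$.
\item $k\equiv0\pmod{q-1}$ and $\sigma(k)\geq pk$.
\item Either $q=p$ and $k=(p-1)p^i$ for some $i\geq0$, or $q>p$ and
\begin{equation}\label{shape}
p^ik=\sum_{r=1}^s\big(q^h-q^{b_r}\big)
\end{equation}
for some integers $i\geq0$, $1\leq s\leq q/p$ and $0\leq b_1,\ldots,b_s<h$.
\end{enumerate}
Moreover, if $k\equiv0\pmod{q-1}$ and $\Sigma(k)\neq0$, then $\Sigma(k)$ and $S(k)$ have the
same leading term, so that $v(\Sigma(k))=\sigma(k)$.
\end{Theorem}

Speyer's exponents $(q-1)s$ correspond to $h=1$. For $q=4$, the theorem says that an odd integer
$k$ satisfies $\sum_P(1+P^k)^{-1}=0$ if and only if
$$k=2\cdot4^h-4^b-1,\qquad 1\leq b\leq h,$$
a family which goes back to Thakur's experiments. We do not give closed formulas for the non-zero
values of $\Sigma(k)$.

\subsection*{Finite sums of Teichm\"uller representatives}

The vanishing in Theorem \ref{main} comes from an identity between finite sums. For an
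$\FF_p$-algebra $R$, let $W_w(R)$ be the ring of Witt vectors of length $w$ and let
$[x]=(x,0,\ldots,0)$ be the Teichm\"uller representative of $x\in R$. For an $\FF_q$-vector space
$V$, we put $\PP(V)=(V\setminus\{0\})/\FF_q^\times$.

\begin{Theorem}\label{witt}
Let $E$ be a field containing $\FF_q$ and let $V\neq0$ be a finite-dimensional $\FF_q$-vector space.
Let $\lambda_0,\ldots,\lambda_s:V\to E$ be $\FF_q$-linear maps, with $\lambda_0$ injective.
If $1\leq w\leq n$ and $1\leq s\leq q/p^{w-1}$, then, in $W_w(E)$,
$$\sum_{a\in\PP(V)}\left[\frac{\lambda_1(a)\cdots\lambda_s(a)}{\lambda_0(a)^s}\right]
=\left[\,\prod_{r=1}^s\ \sum_{a\in\PP(V)}\frac{\lambda_r(a)}{\lambda_0(a)}\right].$$
\end{Theorem}

For $w=1$, product formulas of this type are familiar in the theory of power sums that began with
Carlitz \cite{CAR}. Theorem \ref{main} uses the case $w=2$.

\subsection*{Application to twisted sums}

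Let $t_1,\ldots,t_s$ be indeterminates. Following Pellarin \cite{PEL}, we twist our sums by the
polynomials $a(t_r)$, obtained from $a\in A$ by replacing $\theta$ with $t_r$. We set
$$\Sigma_s=\sum_PG_p\left(\frac{P(t_1)\cdots P(t_s)}{P^s}\right)
\in\FF_q[t_1,\ldots,t_s][[1/\theta]].$$

\begin{Theorem}\label{twisted}
Let $s\geq1$. Then $\Sigma_s=0$ if and only if $q>p$ and $s\leq q/p$.
\end{Theorem}

\section{Proofs}

\subsubsection*{Basic notation}

\begin{itemize}
\item $A^+$: the set of monic polynomials; $A^+(d)$: those of degree $d$.
\item $A(d)$: the space of polynomials of degree less than $d$. Its monic elements represent the
points of $\PP(A(d))$.
\item $e_j$: the $j$-th elementary symmetric polynomial.
\item $\kappa(X_1,\ldots,X_j)=\frac1p\big(X_1^p+\cdots+X_j^p-(X_1+\cdots+X_j)^p\big)$,
a homogeneous polynomial of degree $p$ with integer coefficients.
\end{itemize}

We use the following standard properties of Witt vectors; see \cite[Chapter II, \S6]{SER}.
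The map $x\mapsto[x]$ is multiplicative, and $p^w=0$ in $W_w(R)$. The component of index $i$
(for $0\leq i<w$) of $[x_1]+\cdots+[x_j]$ is a symmetric homogeneous polynomial of degree $p^i$ in
$x_1,\ldots,x_j$. In length two,
\begin{equation}\label{rules}
\sum_i(x_i,y_i)=\Big(\sum_ix_i,\ \sum_iy_i+\kappa(x_1,x_2,\ldots)\Big),\qquad
(x,y)(x',y')=(xx',\ x^py'+x'^py).
\end{equation}

\subsection{Proof of Theorem \ref{witt}}

Since $w\leq n$, we have $q=0$ in the ring of Witt vectors of length $w$ over any $E$-algebra.
We first treat a projective line.

\begin{Lemma}\label{line}
Let $w$ and $s$ be as in Theorem \ref{witt}, and let $x\in E\setminus\FF_q$. Let $f\in E(z)$ be
regular on $\PP^1\setminus\{x\}$, with a pole of order at most $s$ at $x$. Then, in $W_w(E)$,
$$\sum_{c\in\FF_q\cup\{\infty\}}[f(c)]=[f(x^q)].$$
\end{Lemma}

\begin{proof}
Write $f(z)=g(1/(x-z))$, where $g\in E[Y]$ has degree at most $s$. Let $Y_c$, for $c\in\FF_q$, be
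indeterminates. Each component of the Witt vector
$$\Phi=\sum_{c\in\FF_q}[g(Y_c)]$$
is a symmetric polynomial of degree at most $p^{w-1}s\leq q$ in these $q$ indeterminates. It
therefore has the form
$$Q(e_1,\ldots,e_{q-1})+\gamma e_q,$$
where $Q$ is a polynomial over $E$ and $\gamma\in E$. Give all the $Y_c$ the same indeterminate
value $Y$. Then $e_1,\ldots,e_{q-1}$ become $0$, $e_q$ becomes $Y^q$, and $\Phi$ becomes
$q[g(Y)]=0$. Hence $\gamma=0$. In other words, $\Phi$ depends only on $e_1,\ldots,e_{q-1}$.

Now put $y_c=1/(x-c)$ and $y_*=1/(x-x^q)$. We have
$$\prod_{c\in\FF_q}(1-y_cT)=\frac{(x-T)^q-(x-T)}{x^q-x}=1-y_*T+y_*T^q.$$
So $e_1,\ldots,e_{q-1}$ take the same values at the $q$-tuples $(y_c)_{c\in\FF_q}$ and
$(y_*,0,\ldots,0)$. It follows that
$$\sum_{c\in\FF_q}[f(c)]=[g(y_*)]+(q-1)[g(0)]=[f(x^q)]-[f(\infty)].\qedhere$$
\end{proof}

We prove the theorem by induction on $d=\dim V$. There is nothing to prove for $d=1$. Let $d\geq2$
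and choose $e\in V\setminus\{0\}$. Dividing all the maps $\lambda_r$ by $\lambda_0(e)$, we can assume
that $\lambda_0(e)=1$. For $0\leq r\leq s$, the map
$$\lambda_r'(a)=\lambda_r(a)-\lambda_r(e)\lambda_0(a)^q$$
is $\FF_q$-linear and vanishes at $e$, so it is defined on $V'=V/\FF_qe$. The map $\lambda_0'$ is
injective on $V'$, because $\lambda_0'(a)=0$ means that $\lambda_0(a)\in\FF_q=\lambda_0(\FF_qe)$. Put
$$\phi=\frac{\lambda_1\cdots\lambda_s}{\lambda_0^s},\qquad
\phi'=\frac{\lambda_1'\cdots\lambda_s'}{(\lambda_0')^s}.$$
For $a\in V\setminus\FF_qe$, we apply Lemma \ref{line} with $x=\lambda_0(a)$ and
$$f(z)=\prod_{r=1}^s\frac{\lambda_r(a)-z\lambda_r(e)}{\lambda_0(a)-z}.$$
This gives
$$[\phi(e)]+\sum_{c\in\FF_q}[\phi(a-ce)]=[\phi'(a)].$$
The left-hand side is the sum of $[\phi]$ over the line of $\PP(V)$ joining $e$ and $a$. The lines
through $e$ are indexed by $\PP(V')$, and each point other than $e$ lies on exactly one of them.
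Their number is $1+q+\cdots+q^{d-2}$, which equals $1$ in $W_w(E)$. Summing over these lines, we get
$$\sum_{a\in\PP(V)}[\phi(a)]=\sum_{a\in\PP(V')}[\phi'(a)].$$
The same equality with $w=s=1$ shows that, for each $r$, the sum of $\lambda_r/\lambda_0$ over
$\PP(V)$ is equal to the sum of $\lambda'_r/\lambda'_0$ over $\PP(V')$. Thus neither side of the
formula changes when we pass from $V$ to $V'$, and the induction is complete.\qed

\begin{Remark}{\em
Lemma \ref{line} can be viewed as an instance of the reciprocity law of Rosenlicht and Serre
\cite[Chapter III]{SER2}, for the rational map $[f]$ from $\PP^1$ to the group $W_w$ and the
function $(z^q-z)/(x^q-z)$, which is congruent to $1$ modulo $(z-x)^q$.}
\end{Remark}

\subsection{Proof of Theorem \ref{main}}

In \S\ref{euler} we express $\Sigma(k)$ through a Witt vector. We then prove the implications
(3)$\Rightarrow$(1) in \S\ref{suff}, (1)$\Rightarrow$(2) in \S\ref{lead} and (2)$\Rightarrow$(3)
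in \S\ref{digits}.

\subsubsection{The Euler product}\label{euler}

The next lemma is the starting point of Speyer's work \cite{SPE}, which we state in the language of
Witt vectors. Let $R=R_0[[1/\theta]]$, with $R_0$ an $\FF_q$-algebra. We give $W_2(R)=R^2$ the product
of the $1/\theta$-adic topologies, for which it is a complete topological ring.

\begin{Lemma}\label{speyer}
Let $\phi:A^+\to R$ be completely multiplicative, with $\phi(1)=1$ and
$\phi(a)\in\theta^{-\deg a}R$ for all $a$. Write $\sum_{a\in A^+}[\phi(a)]=(Z_0,Z_1)$ in $W_2(R)$.
Then $Z_0\equiv1\pmod{1/\theta}$ and
$$\sum_PG_p(\phi(P))=-Z_1/Z_0^p.$$
\end{Lemma}

\begin{proof}
The congruence is clear. By (\ref{rules}), $\psi(x,y)=y/x^p$ is a continuous homomorphism from
$W_2(R)^\times$ to the additive group of $R$. Also by (\ref{rules}), we have
$1-[U]=(1-U,-\kappa(1-U,U))$, whence $\psi(1-[U])=G_p(U)$ for $U\in\theta^{-1}R$. It remains to
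apply $\psi$ to the Euler product $(Z_0,Z_1)=\prod_P(1-[\phi(P)])^{-1}$.
\end{proof}

In the rest of the proof of Theorem \ref{main} we take $\phi(a)=a^{-k}$. Thus $\Sigma(k)=0$ if and
only if $Z_1=0$.

\subsubsection{The vanishing sums}\label{suff}

Assume (3). Since $\Sigma(pk)=\Sigma(k)^p$, we can suppose that $i=0$. It is enough to show that, for
every $d\geq1$, the sum of $[a^{-k}]$ over the monic $a\in A(d)$ has second component zero.

If $q>p$, we apply Theorem \ref{witt} with $w=2$, $V=A(d)$, $\lambda_0(a)=a^{q^h}$ and
$\lambda_r(a)=a^{q^{b_r}}$. By (\ref{shape}), its left-hand side is the sum in question, and its
right-hand side is a Teichm\"uller representative.

The case $q=p$, $k=p-1$ is due to Speyer, and we recall the argument. The polynomial
$\prod_{a\in A(d)}(z-a)$ is additive. Putting $T=z^{p-1}$, we see that the product of the
$1-a^{1-p}T$ over the monic $a\in A(d)$ involves only the powers of $T$ with exponents
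$(p^j-1)/(p-1)=0,1,p+1,\ldots$. Hence $e_2,\ldots,e_p$ vanish at the family $(a^{1-p})_a$. As $\kappa$ is
symmetric of degree $p$, it takes the same value at this family as at $(e_1,0,\ldots,0)$, namely $0$.

\subsubsection{The leading terms}\label{lead}

Let $k\geq1$ be arbitrary, and write
$$\sum_{a\in A^+(d)}[a^{-k}]=(S_d,C_d),\qquad d\geq0.$$
We have $(S_0,C_0)=(1,0)$. We abbreviate $S=S_1=S(k)$ and $C=C_1$, and we regard these as rational
functions of $\theta$. Put
$$\sigma=v(S),\qquad\tau=v(C)\in\ZZ\cup\{\infty\},\qquad\mu=\min\{\sigma,\tau\}>0.$$
Since $C$ is homogeneous of degree $p$ in the $(\theta+c)^{-k}$, we have
\begin{equation}\label{tau}
\tau\geq pk.
\end{equation}
We let $\varepsilon=0$ if $p=2$, and $\varepsilon=1/2\in\FF_p$ if $p$ is odd.

\begin{Lemma}\label{expansion}
We have $v\big(Z_1-(C-S+\varepsilon S^2)\big)>2\mu$.
\end{Lemma}

\begin{proof}
Let $d\geq2$. The set $A^+(d)$ is the disjoint union of $q^{d-1}$ cosets $a+\FF_q$. Substituting $a$
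for $\theta$ in the definition of $(S,C)$, we obtain
$$(S_d,C_d)=\sum_a(S(a),C(a)),$$
where $a$ runs over representatives of the cosets. All the $S(a)$ have valuation $d\sigma$ and the
same leading term, and their number is divisible by $p$. Hence $v(S_d)>d\sigma$. In the same way,
$v(\sum_aC(a))>d\tau$ if $C\neq0$. The value of $\kappa$ at the family $(S(a))_a$ has valuation at least
$pd\sigma$. By (\ref{rules}), both $S_d$ and $C_d$ therefore have valuation greater than $2\mu$.

Consequently, modulo elements of valuation greater than $2\mu$, the series $Z_1$ is congruent to
the second component of $(1,0)+(S,C)$. This component is
$$C+\kappa(1,S)=C-\sum_{j=1}^{p-1}\frac1p\binom pjS^j.$$
The terms with $j\geq3$ have valuation greater than $2\mu$, and the coefficient of $S^2$ is
$\varepsilon$.
\end{proof}

For $u\in\FF_q^\times$, the substitution $\theta\mapsto u\theta$ multiplies the Witt vector $(S,C)$ by
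$[u^{-k}]$. So it multiplies $S$ by $u^{-k}$ and $C$ by $u^{-pk}$. This shows that
\begin{equation}\label{classes}
\begin{array}{l}
\theta^{-j}\text{ occurs in }S\text{ only if }j\equiv k\pmod{q-1},\\[2pt]
\theta^{-j}\text{ occurs in }C\text{ only if }j\equiv pk\pmod{q-1}.
\end{array}
\end{equation}

Now assume (1), so that $Z_1=0$. If $\sigma\neq\tau$, then $C-S+\varepsilon S^2$ has valuation $\mu$,
contrary to Lemma \ref{expansion}. Hence $\sigma=\tau=\mu$, and (\ref{tau}) gives $\sigma\geq pk$.
Furthermore, (\ref{classes}) gives
$$\sigma\equiv k\equiv pk\pmod{q-1}.$$
If $p=2$, this implies $k\equiv0\pmod{q-1}$. If $p$ is odd, then $\theta^{-2\sigma}$ occurs in
$\varepsilon S^2$, so it occurs in $C-S$ by Lemma \ref{expansion}. All the exponents of $1/\theta$ in
$C-S$ are congruent to $k$ modulo $q-1$. Thus $2k\equiv2\sigma\equiv k$, and again
$k\equiv0\pmod{q-1}$. This proves (2).

We record one more consequence of Lemmas \ref{speyer} and \ref{expansion}, together with (\ref{tau}):
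\begin{equation}\label{leading}
\text{if }\sigma<pk,\text{ then }v(\Sigma(k)-S)>\sigma.
\end{equation}

\subsubsection{The digits of the exponent}\label{digits}

Assume (2). Expanding $(\theta+c)^{-k}$ and summing over $c\in\FF_q$, we find the classical formula
\begin{equation}\label{binomial}
S(k)=-\sum_{\substack{j>0\\ (q-1)\mid j}}\binom{-k}{j}\theta^{-k-j}.
\end{equation}
Define integers $N\geq0$ and $m\geq0$ by
\begin{equation}\label{defm}
p^{N-1}<k\leq p^N,\qquad k=p^N-m.
\end{equation}
We write $m$ as a sum of powers of $p$, each repeated at most $p-1$ times, and we call these powers
the {\em terms} of $m$. If $j$ is the sum of some of the terms, then
$\binom{-k}{j}\equiv\binom mj\not\equiv0\pmod p$ by Lucas' theorem. If such a $j$ were a positive
multiple of $q-1$, then (\ref{binomial}) would give $\sigma(k)\leq k+m=p^N<pk$. Therefore,
\begin{equation}\label{free}
\text{no non-empty family of terms of $m$ has a sum divisible by $q-1$.}
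\end{equation}
Conditions of this kind govern the vanishing of power sums; see Sheats \cite{SHE}. Here we also
know that $m\equiv p^N\pmod{q-1}$, and this allows a direct argument.

If $q=2$, then (\ref{free}) forces $m=0$, so that $k=2^N$ and (3) holds. For $q>2$ we use the
following lemma.

\begin{Lemma}\label{tree}
Let $q>2$ and let $m\equiv p^N\pmod{q-1}$ be a non-negative integer satisfying {\em(\ref{free})}. Then
$m$ has at most $q/p$ terms, and there are integers $\beta_r\equiv N+1\pmod n$, possibly negative,
such that
$$m=\sum_{r=1}^{q/p}p^{\beta_r}.$$
\end{Lemma}

\begin{proof}
We gather the terms of $m$ in disjoint {\em blocks}. Each block has a class $\nu\in\ZZ/n\ZZ$, and the
sum of its terms is congruent to $p^\nu$ modulo $q-1$. At the start, each term $p^e$ is a block, of
class $e$. As long as there are $p$ blocks of the same class $\nu$, we merge them in one block of
class $\nu+1$. The number of blocks decreases, so the process stops.

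Let $c_\nu\leq p-1$ be the final number of blocks of class $\nu$, for $0\leq\nu<n$, and let $g$ be the
remainder of $N$ modulo $n$. The integer $\sum_\nu c_\nu p^\nu$ lies between $0$ and $q-1$ and is
congruent to $p^g$ modulo $q-1$. As $q>2$, we have $0<p^g<q-1$, so this integer is equal to $p^g$.
Thus a single block remains, and its class is $N$.

The successive mergers form a rooted tree. Its leaves are the terms of $m$, every other vertex has
exactly $p$ children, and a vertex at depth $\delta$ is a block of class $N-\delta$. Suppose that there
is a vertex at depth $n$, and follow the path from the root to it. At each of the depths
$1,\ldots,n$, the vertex on the path has $p-1$ siblings. These $n(p-1)$ blocks are disjoint, and
each class occurs $p-1$ times among them. The sum of their terms is congruent to
$(p-1)(1+p+\cdots+p^{n-1})=q-1$, which contradicts (\ref{free}).

So every leaf has depth $\delta\leq n-1$. A leaf $p^e$ at depth $\delta$ satisfies
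$e\equiv N-\delta\pmod n$. We write it as the sum of $p^{n-1-\delta}$ copies of $p^\beta$, where
$$\beta=e-(n-1-\delta)\equiv N+1\pmod n.$$
The sum of $p^{-\delta}$ over all the leaves is $1$. Hence the total number of copies is
$p^{n-1}=q/p$, which also bounds the number of leaves.
\end{proof}

Put $\alpha=N+1-n$, so that $p^N=(q/p)p^\alpha$. We have $\beta_r\equiv\alpha\pmod n$ and
$\beta_r<N<\alpha+n$, whence $\beta_r\leq\alpha$. We obtain
\begin{equation}\label{almost}
k=\sum_{r=1}^{q/p}\big(p^\alpha-p^{\beta_r}\big),
\end{equation}
with non-negative summands, not all zero.

If $q>p$, we discard the zero summands and multiply by $p^i$, for a large $i\equiv-\alpha\pmod n$.
This gives (\ref{shape}).

If $q=p>2$, then (\ref{almost}) reads $k=p^N-p^\beta$ with $0\leq\beta<N$. The $p$-adic expansion of $-k$ is
$p^\beta+(p-1)(p^N+p^{N+1}+\cdots)$. By Lucas' theorem, the integer $j=p^\beta+(p-2)p^N$, which is
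divisible by $p-1$, contributes to (\ref{binomial}). Therefore
$$p^{N+1}-p^{\beta+1}=pk\leq\sigma(k)\leq k+j=p^{N+1}-p^N.$$
This forces $\beta=N-1$ and $k=(p-1)p^{N-1}$, so (3) holds.

The three conditions are now shown to be equivalent. Finally, if $k\equiv0\pmod{q-1}$ and
$\Sigma(k)\neq0$, then $\sigma(k)<pk$ by this equivalence, and the last assertion of the theorem
follows from (\ref{leading}).\qed

\subsection{Proof of Theorem \ref{twisted}}

Suppose that $q>p$ and $s\leq q/p$. Put $\phi(a)=a(t_1)\cdots a(t_s)/a^s$. We apply Theorem \ref{witt}
with $w=2$, $V=A(d)$, $\lambda_0(a)=a$ and $\lambda_r(a)=a(t_r)$. It shows that the sum of $[\phi(a)]$
over the monic $a\in A(d)$ has second component zero. Letting $d$ tend to infinity and using
Lemma \ref{speyer}, we get $\Sigma_s=0$.

Conversely, suppose that $\Sigma_s=0$, and fix an integer $h>s$. In each summand of $\Sigma_s$, the
coefficient of $\theta^{-j}$ has degree at most $j$ in every $t_r$. On the ring of series with this
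property, the substitution
$$\theta\mapsto\theta^{q^h},\qquad t_r\mapsto\theta^{q^{r-1}}\quad(1\leq r\leq s)$$
is a well defined continuous homomorphism to $\FF_q[[1/\theta]]$. It sends $\Sigma_s$ to $\Sigma(k)$, with
$$k=sq^h-(1+q+\cdots+q^{s-1}).$$
Hence $\Sigma(k)=0$. By Theorem \ref{main} and \S\ref{digits}, the integer $m$ of (\ref{defm}) has at most
$q/p$ terms. If $s\geq2$, then $k>q^h$, so that $m\equiv1+q+\cdots+q^{s-1}\pmod{q^h}$ and $m$ has at
least $s$ terms. Thus $2\leq s\leq q/p$, and in particular $q>p$. If $s=1$, then $k=q^h-1$ with
$h\geq2$, and Theorem \ref{main} excludes $q=p$.\qed

\subsection{Examples}

If $q=p$, the only exponent prime to $p$ with $\Sigma(k)=0$ is $k=p-1$. If $q=4$, the odd exponents
with $\Sigma(k)=0$ are
$$3,\ 15,\ 27,\ 63,\ 111,\ 123,\ 255,\ 447,\ 495,\ 507,\ \ldots$$
For $q=4$ and $k=9$, on the other hand, we have $m=7=1+2+4$. The index $j=3$ contributes to
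(\ref{binomial}), and $v(\Sigma(9))=12$.

For the twisted sums, the right-hand side of Theorem \ref{witt} is explicit. Indeed, by the case
$s=1$ of \cite[Theorem 1]{PP}, the sum of $a(t)/a$ over the monic $a\in A(d)$ is
$\prod_{j=1}^{d-1}(t-\theta^{q^j})/(\theta-\theta^{q^j})$. For $1\leq w\leq n$ and
$1\leq s\leq q/p^{w-1}$, we thus have, in Witt vectors of length $w$,
$$\sum_{\substack{a\in A^+\\ \deg a<d}}\left[\frac{a(t_1)\cdots a(t_s)}{a^s}\right]
=\left[\,\prod_{r=1}^s\prod_{j=1}^{d-1}\frac{t_r-\theta^{q^j}}{\theta-\theta^{q^j}}\right].$$

\section{Final remarks}

The proof of the vanishing for $q>p$ uses only the $\FF_q$-linear structure of $A$ and unique
factorization. Let $A'$ be the ring of functions regular away from one place on a smooth projective
curve with constant field $\FF_q$, and assume that $A'$ is principal. Replacing the spaces $A(d)$ by
Riemann-Roch spaces, we find that $\sum_PG_p(P^{-k})=0$ for all $k$ as in (\ref{shape}), where $P$ now
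runs over generators of the maximal ideals of $A'$. The choice of the generators is irrelevant, as
$q-1$ divides $k$. This applies to the ring $\FF_4[x,y]/(y^2+y+x^3+\rho)$ of genus one, where
$\rho^2+\rho+1=0$. We do not claim the converse for such rings.

Theorem \ref{witt} also gives more than is used in Theorem \ref{main}. Suppose that $2\leq w\leq n$ and
that $k$ satisfies (\ref{shape}) with $s\leq q/p^{w-1}$. Then the argument of \S\ref{suff} yields
\begin{equation}\label{higher}
\prod_P\big(1-[P^{-k}]\big)=\Big[\prod_P\big(1-P^{-k}\big)\Big]
\quad\text{in }W_w(\FF_q[[1/\theta]]).
\end{equation}
For $w=2$, this identity is equivalent to $\Sigma(k)=0$, and Theorem \ref{main} says that it holds
for no other exponent.

\begin{Question}
For $3\leq w\leq n$, does {\em(\ref{higher})} imply that $k$ satisfies {\em(\ref{shape})} with
$s\leq q/p^{w-1}$?
\end{Question}

\end{document}
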